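\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{Lemma}{\sc Lemma}[section]
\newtheorem{Proposition}{\sc Proposition}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\re}{\operatorname{Re}}

\title{Operators with a transitive group of M\"obius symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kor\'anyi and Misra classified the homogeneous operators in the Cowen-Douglas class of the unit disc, first when the associated representation is multiplicity free and later in general. We solve the same problem under a weaker hypothesis: the M\"obius maps $g$ for which $g(T)$ is unitarily equivalent to $T$ need only act transitively on the disc. Up to a rotation, the irreducible operators of rank $n$ with this property correspond to the irreducible $n\times n$ matrices with real trace and spectrum in the right half-plane. We find their unitary and similarity invariants. We also remove the Cowen-Douglas hypothesis, and give a model for every irreducible operator with a transitive group of symmetries, whatever the multiplicities.
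\end{abstract}
\maketitle

Let $T$ be a bounded operator on a separable Hilbert space $\cH$, with spectrum in the closed unit disc, and let $G$ be the M\"obius group of the disc $\D$. Writing $\cong$ for unitary equivalence, we consider the group
$$G_T=\{g\in G: g(T)\cong T\}.$$
One calls $T$ {\em homogeneous} if $G_T=G$. We shall call $T$ {\em semi-homogeneous} if $G_T$ is transitive on $\D$. In the Cowen-Douglas class $\mathrm B_n(\D)$ of \cite{CD}, this says that the automorphisms of the Hermitian holomorphic bundle of $T$ act transitively on the base. That is the usual geometric meaning of homogeneity for a bundle.

In \cite{KM1}, Kor\'anyi and Misra constructed a family of homogeneous operators $M^{(\lambda,\boldsymbol\mu)}$ with adjoints in $\mathrm B_n(\D)$, depending on $n$ real parameters. In \cite{KM2} they proved that it contains every irreducible example with a multiplicity free associated representation, and in \cite{KM3} they classified the homogeneous operators in $\mathrm B_n(\D)$ with arbitrary multiplicities. Outside the Cowen-Douglas class, the homogeneous scalar shifts are listed in \cite{BM} and the irreducible homogeneous $2$-shifts in \cite{Hz}. These papers decompose the Hilbert space under the rotation group. A semi-homogeneous operator need not have any rotational symmetry, so another method is needed.

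Let $\Pi$ be the open right half-plane. For an $n\times n$ matrix $A$ with spectrum in $\Pi$, define an operator on $L^2(\R_+,\C^n)$ by
\begin{equation}\label{TA}
(T_Af)(t)=f(t)-2\int_0^t e^{s-t}\,(s/t)^{A-\frac12}f(s)\,ds .
\end{equation}
Conjugation by $t^{i\tau}$ shows that $T_{A+i\tau}\cong T_A$ for real $\tau$, so the trace of $A$ can always be made real. A matrix, like an operator, is called irreducible if it has no non-trivial reducing subspace.

\begin{theorem}\label{main}
Let $A,A_1$ denote $n\times n$ matrices with spectrum in $\Pi$, and let $\omega,\omega_1$ denote numbers of modulus one.
\begin{enumerate}
\item[(a)] The semi-homogeneous operators in $\mathrm B_n(\D)$ are, up to unitary equivalence, exactly the adjoints of the operators $\omega T_A$.
\item[(b)] $T_A$ is irreducible if and only if $A$ is. For irreducible $A,A_1$ with real trace, $\omega T_A\cong\omega_1T_{A_1}$ if and only if $A\cong A_1$ and either $\omega=\omega_1$ or $T_A$ is homogeneous.
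\item[(c)] For irreducible $A$ with real trace, $T_A$ is homogeneous if and only if $A$ is unitarily equivalent to one of the matrices $A(\eta,Y)$ of \eqref{AY}. These are diagonalizable, with eigenvalues $\eta,\eta+1,\dots,\eta+m$. The operators $M^{(\lambda,\boldsymbol\mu)}$ are the case of simple eigenvalues.
\item[(d)] $\omega T_A$ and $\omega_1T_{A_1}$ are similar if and only if the Jordan forms of $A$ and $A_1$ agree after each eigenvalue is replaced by its real part. $T_A$ is similar to a homogeneous operator if and only if $A$ is diagonalizable.
\end{enumerate}
\end{theorem}

Thus the $n$ parameter family of \cite{KM2} lies in a family with $n^2$ real parameters, not counting the rotation. For every $n\ge2$ the larger family contains new similarity classes.

We deduce this from Theorem \ref{general}, which has no Cowen-Douglas or finiteness hypothesis. There $A$ may be any closed, densely defined operator satisfying the resolvent estimate \eqref{adm}. After a rotation, and apart from an explicit extension which accounts for the eigenvalue $1$, every irreducible semi-homogeneous operator has the form
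$$\begin{pmatrix}T_A&X\\0&T_B^*\end{pmatrix}.$$
We determine which triples $(A,B,X)$ give an operator with the required symmetry, and when two of the irreducible operators so obtained are equivalent. Outside the Cowen-Douglas class we do not decide which triples give irreducible or homogeneous operators.

The group that replaces $G$ is the affine group of the line. Symmetric and dissipative operators covariant under its subgroups are studied by Makarov and Tsekanovskii \cite{MT}, and affinely invariant spaces of scalar holomorphic functions by Calzi and Peloso \cite{CP}. The scalar case of the differential operators used below, and their treatment by the Mellin transform, are classical; see \cite{BDG}. We use the classification of \cite{KM3} only to recognize the homogeneous operators, in (c) and in the last sentence of (d).

\section{Background material}

The Cayley transform $c(z)=(z-1)/(z+1)$ maps $\Pi$ onto $\D$. It identifies the stabilizer $P\subset G$ of the boundary point $1$ with the group of maps $z\mapsto az+ib$, where $a>0$ and $b\in\R$. This group is simply transitive.

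\begin{Lemma}\label{subgroup}
A subgroup $G_1$ of $G$ which is transitive on $\D$ is either $G$ or the stabilizer of a boundary point.
\end{Lemma}

\begin{proof}
The closure of $G_1$ is a Lie group of dimension $2$ or $3$. A two dimensional subalgebra of $\mathfrak{sl}(2,\R)$ is the Lie algebra of the stabilizer of a boundary point, and this stabilizer is its own normalizer. So in dimension $2$ the group $G_1$ lies in such a stabilizer, and equals it by simple transitivity.

In dimension $3$ it is dense, so it contains an elliptic element $k\ne1$. The stabilizer $K$ of the fixed point of $k$ centralizes $k$, and $G=G_1K$. Hence $G_1$ contains all conjugates of $k$. They generate $G$, since $G$ is simple.
\end{proof}

Replacing $T$ by $\omega T$ conjugates $G_T$ by a rotation. It is therefore enough to study operators with $P\subseteq G_T$. From now on, an {\em associated representation} of $T$ means a strongly continuous unitary representation $U$ of $P$ such that $U_g^*TU_g=g(T)$. Part (i) below is the analogue of \cite[Theorem 2.2]{BM}. Recall that $T^*\in\mathrm B_n(\D)$ means that $T^*-w$ is onto and has an $n$ dimensional kernel for every $w\in\D$, and that these kernels span a dense subspace. The kernels then form a holomorphic bundle \cite{CD}.

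\begin{Lemma}\label{exist}
Suppose that $P\subseteq G_T$.
\begin{enumerate}
\item[(i)] If $T$ is irreducible, it has an associated representation, unique up to a character $a^{i\tau}$ of $P$.
\item[(ii)] If $T^*\in\mathrm B_n(\D)$, then $\{T,T^*\}'$ is finite dimensional, and $T$ is a finite direct sum of irreducible operators $T_j$ with $P\subseteq G_{T_j}$. In particular, $T$ has an associated representation.
\item[(iii)] In every case, $T\oplus T\oplus\cdots$ has an associated representation.
\end{enumerate}
\end{Lemma}

\begin{proof}
The pairs $(g,u)$ with $g\in P$, $u$ unitary and $u^*Tu=g(T)$ form a Polish group, the unitaries carrying the strong topology. Its projection onto $P$ is a continuous surjective homomorphism of Polish groups, so it is open.

(i) Here $u$ is determined by $g$ up to a scalar, so we have a continuous projective representation of $P$. Bargmann's theorem \cite{Ba} lifts it to a representation, because $P$ is simply connected and its Lie algebra has trivial second cohomology. Two lifts differ by a character.

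(ii) A non-zero projection commuting with $T$ acts on the kernels of $T^*-w$ with constant positive rank. So $\{T,T^*\}'$ has at most $n$ non-zero mutually orthogonal projections, and it is finite dimensional. Hence $T$ is a finite sum of irreducible operators, unique up to order and equivalence. The group $P$ permutes their equivalence classes. Being divisible, it fixes each of them.

(iii) Conjugation by $u$ defines an action of $P$ on the von Neumann algebra generated by $T$. It is continuous because the projection is open. In the standard form of the algebra, every continuous action is implemented by a unitary representation \cite{Ha}. Finally, two faithful normal representations on separable spaces have unitarily equivalent infinite multiples.
\end{proof}

Given a unitary representation of $P$, we write $e^{ibQ}$ and $D_a$ for the operators representing $z\mapsto z+ib$ and $z\mapsto az$. Then $D_aQD_a^*=aQ$. If $Q$ is positive and injective, the Stone-von Neumann theorem, applied to $Q^{i\tau}$ and $D_a$, identifies the representation with a {\em standard} one:
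$$\cH=L^2(\R_+,V),\qquad (Qf)(t)=tf(t),\qquad (D_af)(t)=a^{1/2}f(at),$$
where $V$ is a separable Hilbert space. The operators intertwining two standard representations are the constant operators between the spaces $V$.

For $\zeta\in\Pi$ put
$$R(\zeta)=(I-T)\big((\zeta+1)-(\zeta-1)T\big)^{-1}.$$
This is the function $1/(\zeta+c^{-1})$ applied to $T$. It is a {\em pseudo-resolvent}, that is,
\begin{equation}\label{res}
R(\zeta)-R(\zeta')=(\zeta'-\zeta)R(\zeta')R(\zeta),
\end{equation}
and $T=I-2R(1)$. Every pseudo-resolvent on $\Pi$ arises in this way from an operator with spectrum in $\overline\D$, because $I+(\zeta-1)R(1)$ has the inverse $I-(\zeta-1)R(\zeta)$. A representation is associated with $T$ if and only if
\begin{equation}\label{cov}
e^{-ibQ}R(\zeta)e^{ibQ}=R(\zeta+ib),\qquad D_a^*R(\zeta)D_a=a^{-1}R(\zeta/a).
\end{equation}
In that case $\|R(\zeta)\|=\kappa/\re\zeta$, where $\kappa=\|R(1)\|$.

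The kernel and the range of $R(\zeta)$ do not depend on $\zeta$. The ergodic theorem for pseudo-resolvents \cite[VIII.4]{Y} says that if $xR(x)$ is bounded, then it converges strongly, as $x\to+\infty$, to the idempotent onto the closure of the range along the kernel. This disposes of the eigenvalue $1$.

\begin{Lemma}\label{one}
The operators with an associated representation $U$ are exactly those of the form
$$T=\begin{pmatrix}T_0&(T_0-I)W\\0&I\end{pmatrix},\qquad U=U_0\oplus U_1,$$
where $T_0-I$ is injective, $U_0$ is associated with $T_0$, $U_1$ is any unitary representation of $P$, and $W$ is a bounded operator with $U_0W=WU_1$. The pair $(T,U)$ determines these data.
\end{Lemma}

\begin{proof}
By \eqref{cov}, the idempotent $E=\lim xR(x)$ commutes with $U$. Relative to its range and the orthogonal complement, $E=\left(\begin{smallmatrix}I&W\\0&0\end{smallmatrix}\right)$, and $T-I=(T-I)E$ gives the stated form. Conversely, such a $T$ is conjugate to $T_0\oplus I$ by $\left(\begin{smallmatrix}I&W\\0&I\end{smallmatrix}\right)$, which commutes with $U$, and the data are recovered from $E$.
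\end{proof}

Suppose now that $T-I$ is injective and that \eqref{cov} holds. Then $xR(x)\to I$ strongly, and $R(\zeta)=(\zeta+L)^{-1}$ for a closed, densely defined operator $L$ with
\begin{equation}\label{covL}
e^{-ibQ}Le^{ibQ}=L+ib,\qquad D_a^*LD_a=aL .
\end{equation}
If $\phi$ is smooth on $\R$ and $\phi,\phi'$ are bounded, then $\phi(Q)$ preserves $\dom L$ and
\begin{equation}\label{leib}
L\phi(Q)f=\phi(Q)Lf+\phi'(Q)f,\qquad f\in\dom L .
\end{equation}
For compactly supported $\phi$ this follows from \eqref{covL} by Fourier inversion, since $L$ is closed. The general case follows by bounded pointwise approximation of $\phi$ and $\phi'$.

\section{Construction of the operators on the half-line}

We call a closed, densely defined operator $A$ on $V$ {\em admissible} if $\lambda+A$ is invertible for $\re\lambda\ge0$ and, for some constant $M$,
\begin{equation}\label{adm}
\|(\lambda+A)^{-1}\|\le\frac{M}{1+\re\lambda},\qquad \re\lambda\ge0 .
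\end{equation}
A matrix is admissible exactly when its spectrum lies in $\Pi$.

We use the expression $\ell_A=\frac d{dt}+\frac1t(A-\frac12)$ in the weak sense. For $f,h\in L^2_{\rm loc}((0,\infty),V)$, the equation $\ell_Af=h$ means that
$$\frac d{dt}\langle f,v\rangle+\frac1t\langle f,(A^*-\tfrac12)v\rangle=\langle h,v\rangle$$
as distributions on $(0,\infty)$, for every $v\in\dom A^*$. Clearly $\ell_A(\phi f)=\phi\,\ell_Af+\phi'f$ for smooth scalar $\phi$. Let $L_A$ be the restriction of $\ell_A$ to
$$\dom L_A=\{f: f,\ f/t\ \text{and}\ \ell_Af\ \text{belong to}\ L^2(\R_+,V)\}.$$
It is densely defined, and it satisfies \eqref{covL} for the standard representation.

The Mellin transform
$$\tilde f(\xi)=(2\pi)^{-1/2}\int_0^\infty t^{-\frac12-i\xi}f(t)\,dt$$
is unitary onto $L^2(\R,V)$. It turns $D_a$ into multiplication by $a^{i\xi}$ and $t\frac d{dt}+\frac12$ into multiplication by $i\xi$. Let $\cA_A$ be the operator corresponding to multiplication by $i\xi+A$; then $\|\cA_A^{-1}\|\le M$. Testing against a countable set which is dense in the graph of $A^*$, we find that for $g,h\in L^2(\R_+,V)$,
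\begin{equation}\label{mellin}
\ell_A(tg)=h\quad\text{if and only if}\quad g=\cA_A^{-1}h .
\end{equation}

\begin{Lemma}\label{causal}
If $h$ is supported in $[r,\infty)$, $r>0$, then so is $\cA_A^{-1}h$, and
$$\|Q^{-\sigma}\cA_A^{-1}h\|\le\frac M{1+\sigma}\|Q^{-\sigma}h\|,\qquad\sigma\ge0 .$$
\end{Lemma}

\begin{proof}
After a dilation, $r=1$. By the Paley-Wiener theorem, $h$ is supported in $[1,\infty)$ exactly when $\tilde h(\xi)$ is the boundary value at $\lambda=i\xi$ of a function in $H^2(\Pi,V)$. The restriction of that function to $\re\lambda=\sigma$ is the Mellin transform of $Q^{-\sigma}h$. Now multiply by the bounded holomorphic function $(\lambda+A)^{-1}$ and use \eqref{adm}.
\end{proof}

\begin{Proposition}\label{model}
If $A$ is admissible, then $R_A(\zeta)=(\zeta+L_A)^{-1}$ exists and is bounded for all $\zeta\in\Pi$. The operator $T_A=I-2R_A(1)$ has spectrum in $\overline\D$, and the standard representation is associated with it. If $A$ is a matrix, $T_A$ is given by \eqref{TA}.
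\end{Proposition}

\begin{proof}
We first show that
$$\Theta=(1+Q)e^{-Q}\cA_A^{-1}e^{Q},$$
defined on functions of bounded support, is bounded. The idea is to compare $e^{-t}$ with a different power of $t$ on each interval $I_k=[k^2,(k+1)^2)$, $k\ge0$.

Let $h$ be supported in $I_k$. Put $\sigma=k^2$ and $\psi(t)=t^\sigma e^{-t}$; this function decreases on $[k^2,\infty)$. By Lemma \ref{causal}, or by $\|\cA_A^{-1}\|\le M$ if $k=0$, the function $\Theta h$ vanishes on $I_j$ for $j<k$, and for $j\ge k$,
$$\|\Theta h\|_{L^2(I_j)}\le M\,\frac{1+(j+1)^2}{1+k^2}\,\frac{\psi(j^2)}{\psi((k+1)^2)}\,\|h\| .$$
The inequalities $x-x^2/2\le\log(1+x)\le x$ give
$$\psi(j^2)\le e^{-(j-k)^2}\psi(k^2),\qquad \psi(k^2)\le e^2\psi((k+1)^2),$$
and these also hold for $k=0$. Since $j+1\le(j-k+1)(k+1)$, we obtain
$$\|\Theta h\|_{L^2(I_j)}\le4e^2M\,(j-k+1)^2e^{-(j-k)^2}\|h\| .$$
This bound is summable in $j-k$, so $\Theta$ is bounded.

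For $h$ of bounded support, $f=Qe^{-Q}\cA_A^{-1}e^Qh$ satisfies $\ell_Af+f=h$ by \eqref{mellin}. Both $\|f\|$ and $\|f/t\|$ are at most $\|\Theta\|\|h\|$. Passing to limits, we get a bounded right inverse of $1+L_A$.

Suppose that $(1+L_A)f=0$. Let $\chi$ be smooth, of bounded support and equal to $1$ on $(0,r]$. Then $g=\chi e^tf/t$ is in $L^2$, and $\ell_A(tg)=\chi'e^tf$ is supported in $[r,\infty)$. By \eqref{mellin} and Lemma \ref{causal}, $f=0$ on $(0,r)$. As $r$ is arbitrary, $f=0$. So $1+L_A$ is invertible, and \eqref{covL} gives the invertibility of every $\zeta+L_A$, together with \eqref{cov}.

Finally, let $A$ be a matrix and $(1+L_A)f=h$. Then $F=e^tt^{A-1/2}f$ has derivative $e^tt^{A-1/2}h$. Both $F'$ and $F/t$ are integrable near $0$, because $t^{A-1/2}$ is square integrable there. Hence $F(0+)=0$, and integration gives \eqref{TA}.
\end{proof}

\section{Conditions imposed by the affine group}

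We now show that the symmetry forces both the differential expression $\ell_A$ and the estimate \eqref{adm}.

\begin{Proposition}\label{half}
Let $T$ act on $L^2(\R_+,V)$. If $T-I$ is injective and the standard representation is associated with $T$, then $T=T_A$ for a unique admissible $A$.
\end{Proposition}

\begin{proof}
Let $R$, $L$ and $\kappa$ be as in Section 1. In this proof, compact support means compact support in $(0,\infty)$.

We begin with an inequality of Hardy type. By \eqref{leib},
$$e^{-yQ}R(x)=R(x+y)e^{-yQ},\qquad x,y>0.$$
So for $k\in L^2$ of compact support, the function $Jk=e^{xt}R(x)e^{-xQ}k$ does not depend on $x>0$, and
$$x^2\int_0^\infty e^{-2xt}\|Jk(t)\|^2dt\le\kappa^2\int_0^\infty e^{-2xt}\|k(t)\|^2dt .$$
Multiplying by $x^{2\sigma-1}$ and integrating over $x>0$, we get
\begin{equation}\label{hardy}
\|Q^{-\sigma-1}Jk\|\le C_\sigma\|Q^{-\sigma}k\|,\qquad C_\sigma=\frac{\kappa}{\sqrt{\sigma(\sigma+\frac12)}},\quad\sigma>0 .
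\end{equation}

Let $\mathcal D$ consist of the elements of $\dom L$ with compact support. By \eqref{leib}, it is dense and stable under multiplication by smooth functions on $(0,\infty)$. For $f\in\mathcal D$, the function $Lf$ has compact support and $JLf=f$. For $\chi\in C_c^\infty(0,\infty)$ we have $\chi Jk\in\mathcal D$ and
\begin{equation}\label{cut}
L(\chi Jk)=\chi k+\chi'Jk .
\end{equation}
The operator $LQ$ on $\mathcal D$ is closable. Indeed, if $g_j\to0$ and $LQg_j\to h$, then $\chi Qg_j\to0$ and $L(\chi Qg_j)\to\chi h$, so $\chi h=0$ for all such $\chi$. Let $\cA$ be the closure. It commutes with the $D_a$, and $Q^{-\lambda}\cA Q^\lambda=\lambda+\cA$ on $\mathcal D$ for all $\lambda\in\C$.

Let $\sigma=\re\lambda>0$. Applying \eqref{hardy} to $k=LQ^{1+\lambda}g$ gives $\|g\|\le C_\sigma\|(\lambda+\cA)g\|$ on $\mathcal D$, hence on $\dom\cA$. Given $h$ of compact support, the function
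\begin{equation}\label{inverse}
g=Q^{-1-\lambda}JQ^\lambda h
\end{equation}
is in $L^2$ by \eqref{hardy}. Take $\chi_j(t)=\chi_0(j^{-1}\log t)$, with $\chi_0\in C_c^\infty(\R)$ equal to $1$ near $0$. Then \eqref{cut} gives $(\lambda+\cA)\chi_jg=\chi_jh+t\chi_j'g\to h$, so $(\lambda+\cA)g=h$. Thus $S(\lambda)=(\lambda+\cA)^{-1}$ exists on $\Pi$, and $\|S(\lambda)\|\le C_\sigma$.

Choose $\sigma_0>0$ with $\sigma_0C_{\sigma_0}\le\frac12$. The Neumann series centred on the line $\re\lambda=\sigma_0$ show that $S(\lambda)$ exists, with norm at most $2C_{\sigma_0}$, for $0\le\re\lambda\le\sigma_0$. So $\cA$ satisfies \eqref{adm}.

Since $S(\lambda)$ commutes with the $D_a$, the Mellin transform turns it into multiplication by a bounded operator valued function $m_\lambda(\xi)$. The translate $m_\lambda(\xi+\tau)$ corresponds to $Q^{-i\tau}S(\lambda)Q^{i\tau}=S(\lambda+i\tau)$, which is norm continuous in $\tau$. So the mollifications of $m_\lambda$ converge uniformly, and we may take $m_\lambda$ norm continuous. Put $m(\lambda)=m_\lambda(0)$. Then $m_\lambda(\xi)=m(\lambda+i\xi)$, and $m$ is a pseudo-resolvent on $V$ with $\|m(\lambda)\|\le\|S(\lambda)\|$. Its kernel is trivial and its range is dense, because the same is true of $S(\lambda)$. Hence $m(\lambda)=(\lambda+A)^{-1}$ for an admissible $A$, and $\cA=\cA_A$.

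By \eqref{inverse}, $\cA$ determines $J$, and therefore $R(1)$. If we apply the construction to $T_A$, for any admissible $A$, then \eqref{mellin} shows that we get a restriction of $\cA_A$. This restriction is onto and $\cA_A$ is injective, so they coincide. It follows that $T=T_A$, and that $T_A$ determines $A$.
\end{proof}

\section{The general case}

It remains to join a positive and a negative half-line. For admissible $A$ on $V$ and $\zeta\in\Pi$, let
$$\cN_A(\zeta)=\{f\in L^2(\R_+,V):\ell_Af+\zeta f=0\}.$$
No condition is imposed here on $f/t$. Let $B$ be admissible on $V'$. We call a bounded operator $X:L^2(\R_+,V')\to L^2(\R_+,V)$ a {\em link} between $A$ and $B$ if the range of $X$ lies in $\cN_A(1)$, the range of $X^*$ lies in $\cN_B(1)$, and
\begin{equation}\label{link}
e^{-(a-1)Q}Xe^{-(a-1)Q}=a^{-1}D_aXD_a^*,\qquad a\ge1 .
\end{equation}
For matrices, the links correspond to the solutions of $AZ+ZB^*=Z$; see Section 6. On $L^2(\R_+,V)\oplus L^2(\R_+,V')$, where either summand may be zero, put
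$$T(A,B,X)=\begin{pmatrix}T_A&X\\0&T_B^*\end{pmatrix}.$$
Let $U^{V,V'}$ be the representation of $P$ with translations $e^{ibQ}\oplus e^{-ibQ}$ and dilations $D_a\oplus D_a$. We call $(A,B,X)$ and $(uAu^*,vBv^*,uXv^*)$ {\em equivalent} when $u$ and $v$ are unitary operators defined on $V$ and $V'$.

\begin{theorem}\label{general}
For all admissible $A,B$ and every link $X$, the operator $T(A,B,X)$ has spectrum in $\overline\D$, does not have the eigenvalue $1$, and has $U^{V,V'}$ as an associated representation.

Conversely, suppose that $U$ is associated with $T$ and that $T-I$ is injective. Then $(T,U)$ is unitarily equivalent to $(T(A,B,X),U^{V,V'})$ for a triple which is unique up to equivalence. If $T$ is irreducible, then $T$ alone determines the triple up to equivalence and the substitutions
\begin{equation}\label{twist}
(A,B,X)\mapsto(A+i\tau,\,B+i\tau,\,Q^{-i\tau}XQ^{i\tau}),\qquad\tau\in\R,
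\end{equation}
which do not change the unitary equivalence class of the operator.
\end{theorem}

By Lemmas \ref{subgroup}, \ref{exist} and \ref{one}, this describes every irreducible semi-homogeneous operator. It also describes the infinite multiple of an arbitrary one.

\begin{proof}
Let $X$ be a link. For $\zeta=a+ib\in\Pi$ define
\begin{equation}\label{block}
X(\zeta)=-\frac1{2a}\,e^{-ibQ}D_aXD_a^*e^{-ibQ},\qquad
R(\zeta)=\begin{pmatrix}R_A(\zeta)&X(\zeta)\\0&R_B(\bar\zeta)^*\end{pmatrix}.
\end{equation}
Then $R(\zeta)$ is injective, it satisfies \eqref{cov} for $U^{V,V'}$, and $I-2R(1)=T(A,B,X)$. We must verify \eqref{res}. The ranges of $X(\zeta)$ and $X(\zeta)^*$ lie in $\cN_A(\zeta)$ and $\cN_B(\bar\zeta)$. Condition \eqref{link} is equivalent to
\begin{equation}\label{shift}
X(\zeta+\nu)=e^{-\nu Q}X(\zeta)e^{-\nu Q},\qquad\zeta\in\Pi,\ \re\nu\ge0 .
\end{equation}
In particular, $R$ is holomorphic.

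If $f\in\cN_A(\zeta)$, then $(1-e^{-\nu t})f\in\dom L_A$, because $(1-e^{-\nu t})/t$ is bounded. Applying $\zeta+\nu+L_A$ and $\zeta+L_A$ to this function, we find
$$\nu R_A(\zeta+\nu)f=(1-e^{-\nu Q})f=\nu R_A(\zeta)e^{-\nu Q}f .$$
We use the first equality for $A$. We use the second for $B,\bar\zeta,\bar\nu$ and take adjoints. This gives
\begin{align*}
\nu R_A(\zeta+\nu)X(\zeta)&=(1-e^{-\nu Q})X(\zeta),\\
\nu X(\zeta+\nu)R_B(\bar\zeta)^*&=e^{-\nu Q}X(\zeta)(1-e^{-\nu Q}).
\end{align*}
The sum is $X(\zeta)-X(\zeta+\nu)$. So \eqref{res} holds for $\zeta'=\zeta+\nu$, and then for all $\zeta,\zeta'\in\Pi$ by analyticity. The first assertion follows.

For the converse, let $R$ and $L$ belong to $T$, and write $\bQ$ for the generator of the translations on $\cH$. If $\bQ h=0$, then by \eqref{cov} the holomorphic function $\langle R(\zeta)h,h\rangle$ is constant on vertical lines. It is therefore constant, and the constant is $0$ since $R(x)\to0$. As $xR(x)\to I$, we get $h=0$. Thus $\cH=\cH_+\oplus\cH_-$, where $\pm\bQ$ is positive and injective on $\cH_\pm$, and we may assume that $U=U^{V,V'}$.

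Let $h\in\cH_+$ and $k\in\cH_-$. The function
$$\nu\mapsto\langle R(\zeta+\nu)e^{-\nu\bQ}h,e^{\bar\nu\bQ}k\rangle$$
is continuous for $\re\nu\ge0$ and holomorphic in $\Pi$. By \eqref{cov} it is constant on the imaginary axis, hence everywhere. It tends to $0$ as $\nu\to+\infty$, so $\langle R(\zeta)h,k\rangle=0$. Thus $T$ leaves $\cH_+$ invariant and $T^*$ leaves $\cH_-$ invariant.

The restrictions of $R(\zeta)$ to $\cH_+$ and of $R(\bar\zeta)^*$ to $\cH_-$ are injective pseudo-resolvents, and both satisfy \eqref{cov} for the standard representation. By Proposition \ref{half}, they are $R_A(\zeta)$ and $R_B(\zeta)$ with $A,B$ admissible. Let $X$ be the upper right corner of $T$. Then \eqref{cov} gives \eqref{block}, and gives \eqref{shift} for imaginary $\nu$. By analyticity \eqref{shift} holds for $\re\nu\ge0$, which proves \eqref{link}.

To find the range of $X$, let $k\in\cH_-$ and $\chi\in C_c^\infty(0,\infty)$. The component of $R(1)k$ in $\cH_+$ is $f=X(1)k$. Since $\chi(\bQ)k=0$, formula \eqref{leib} gives $(1+L)(\chi f)=\chi'f$, that is, $\chi f=R_A(1)\chi'f$. Hence $\ell_Af+f=0$ on every open interval where $\chi=1$, and so $f\in\cN_A(1)$. The same argument for $T^*$ shows that the range of $X^*$ lies in $\cN_B(1)$. Thus $X$ is a link.

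A unitary operator intertwining two representations of the form $U^{V,V'}$ is a constant $u\oplus v$. Together with Proposition \ref{half}, this gives the uniqueness of the triple. Conjugation by $Q^{i\tau}\oplus Q^{i\tau}$ performs the substitution \eqref{twist} and multiplies $U^{V,V'}$ by the character $a^{i\tau}$. So the last assertion follows from Lemma \ref{exist}(i).
\end{proof}

\section{The Cowen-Douglas case}

Let $A$ be an $n\times n$ matrix with spectrum in $\Pi$. For $f\in L^2(\R_+,\C^n)$ put
$$\hat f(z)=\int_0^\infty e^{-zt}\,t^{A-\frac12}f(t)\,dt,\qquad z\in\Pi .$$
This map is injective, by uniqueness of Laplace transforms. With the transported norm, its range is a Hilbert space $\cH_A$ of holomorphic functions with reproducing kernel
\begin{equation}\label{kernel}
K_A(z,w)=\int_0^\infty e^{-(z+\bar w)t}\,t^At^{A^*}\,\frac{dt}t .
\end{equation}
By \eqref{TA} and Fubini's theorem, $\widehat{T_Af}=c\hat f$. So $T_A$ is multiplication by $c$ on $\cH_A$.

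\begin{Lemma}\label{inCD}
$T_A^*$ belongs to $\mathrm B_n(\D)$.
\end{Lemma}

\begin{proof}
The kernel of $T_A^*-\overline{c(z)}$ is that of $L_A^*-\bar z$. Its elements solve a first order system of size $n$, so its dimension is at most $n$. It contains the functions $e^{-\bar zt}t^{A^*-1/2}v$, $v\in\C^n$, which represent evaluation at $z$. So the dimension is $n$, and these kernels span a dense subspace.

It remains to see that the injective operator $T_A-c(z)$ has closed range. Its range is that of $L_A-z$, so by \eqref{covL} it suffices to show that $L_A-1$ is bounded below. Let $(L_A-1)f=h$. Then $e^{-2Q}f=R_A(1)e^{-2Q}h$, which bounds the norm of $f$ on $(0,1)$. Integrating the differential equation from $\infty$ gives
$$f(t)=-\int_t^\infty e^{t-s}(s/t)^{A-\frac12}h(s)\,ds .$$
For $s\ge t\ge1$ the kernel has norm at most $e^{-(s-t)}(1+s-t)^{\|A\|}$. Young's inequality now bounds the norm of $f$ on $(1,\infty)$.
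\end{proof}

\begin{Lemma}\label{finite}
If $T^*\in\mathrm B_n(\D)$ and $P\subseteq G_T$, then $T\cong T_A$ for an $n\times n$ matrix $A$ with spectrum in $\Pi$.
\end{Lemma}

\begin{proof}
A vector fixed by $T$ is orthogonal to all the kernels of $T^*-w$, $w\in\D$, so it is zero. By Lemma \ref{exist} and Theorem \ref{general}, we may take $T=T(A,B,X)$. We regard its vectors as functions on $\R$, with values in $V$ for $t>0$ and in $V'$ for $t<0$, so that $\bQ$ is multiplication by $t$.

Put $E(\zeta)=\ker(L^*-\zeta)=\ker(T^*-c(\zeta))$ and $F(\zeta)=e^{\zeta t}E(\zeta)$. The latter is an $n$ dimensional space of locally square integrable functions. By \eqref{covL},
$$F(\zeta+ib)=F(\zeta),\qquad D_aF(\zeta)=F(a\zeta).$$
Let $\gamma$ be a holomorphic section of $E$ near $\zeta_0$, and let $h$ have bounded support and annihilate $F(\zeta_0)$. The holomorphic function $\langle e^{\zeta t}\gamma(\zeta),h\rangle$ vanishes on a vertical segment, hence near $\zeta_0$. So $F(\zeta)$ is locally constant, and therefore equal to a fixed dilation invariant space $F$.

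In the variable $\log|t|$ on either half-line, $F$ gives a finite dimensional translation invariant space. It therefore consists of exponential polynomials in $\log|t|$, whose coefficients lie in a fixed finite dimensional subspace of $V$, or of $V'$. For $f\in F$, the function $e^{|t|}f$ is square integrable on $t<0$. A non-zero exponential polynomial in $\log|t|$ cannot decay so fast, so $f=0$ there. Since the spaces $e^{-\zeta t}F$ span a dense subspace, $V'=0$ and $\dim V<\infty$. Lemma \ref{inCD} gives $\dim V=n$.
\end{proof}

\begin{Lemma}\label{weak}
$g(T_A)$ is similar to $T_A$ for every $g\in G$.
\end{Lemma}

\begin{proof}
We use a Hankel transform of matrix order. By Stirling's formula, $\Gamma(\alpha+i\xi)/\Gamma(\alpha-i\xi)$ is bounded for $\xi\in\R$ and $\alpha$ in a compact subset of $\Pi$. By the holomorphic functional calculus,
$$\widetilde{\Sigma f}(-\xi)=\Gamma(A-i\xi)^{-1}\Gamma(A+i\xi)\tilde f(\xi)$$
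defines a bounded operator $\Sigma$, and $\Sigma^2=I$. If $\tilde f$ has compact support, then
$$\hat f(z)=(2\pi)^{-1/2}\int_\R\Gamma(A+i\xi)z^{-A-i\xi}\tilde f(\xi)\,d\xi .$$
Hence $\widehat{\Sigma f}(z)=z^{-2A}\hat f(1/z)$ for such $f$, and by continuity for all $f$. As $c(1/z)=-c(z)$, we get $\Sigma T_A\Sigma=-T_A$. So the group of those $g$ for which $g(T_A)$ is similar to $T_A$ contains $P$ properly. By Lemma \ref{subgroup} it is $G$.
\end{proof}

Next we locate the operators of Kor\'anyi and Misra among the $T_A$. We recall what is proved in \cite[Sections 2--4]{KM3}. Let $\eta>0$, let $\C^n=\oplus_{j=0}^m\C^{d_j}$, and let $Y=(Y_1,\dots,Y_m)$ consist of linear maps $Y_j:\C^{d_{j-1}}\to\C^{d_j}$. With $(x)_k=x(x+1)\cdots(x+k-1)$, put
$$C_{lj}=\frac{Y_l\cdots Y_{j+1}}{(l-j)!\,(2\eta+2j)_{l-j}},\qquad (\Xi f)_l=\sum_{j\le l}C_{lj}f_j^{(l-j)},$$
where $C_{jj}=I$. Here $f_j$ runs over the $\C^{d_j}$ valued space on $\D$ with kernel $(1-z\bar w)^{-2\eta-2j}$. The range of $\Xi$ is given the norm of the direct sum. The map $\Xi$ carries the action $f_j\mapsto(g')^{\eta+j}f_j\circ g$ to an action $F\mapsto J_g\cdot F\circ g$. The multiplier $J_g$ is invertible and extends holomorphically, locally, to $g\in\mathrm{SL}(2,\C)$. Multiplication by $z$ on the range of $\Xi$ is a homogeneous operator $M^{(\eta,Y)}$, and every homogeneous operator in $\mathrm B_n(\D)$ is a direct sum of adjoints of such operators. Up to a constant diagonal change of frame, $M^{(\lambda,\boldsymbol\mu)}$ is the case
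$$d_j=1,\qquad\eta=\lambda-m/2,\qquad Y_j=j\mu_{j-1}/\mu_j .$$

By analytic continuation in $g$, the intertwining identity holds also for $g=c$. So $M^{(\eta,Y)}$ is equivalent to multiplication by $c$ on the space of functions $\Xi f$ on $\Pi$, where now $f_j$ runs over the space with kernel $(z+\bar w)^{-2\eta-2j}$. The elements of that space are
$$f_j(z)=\Gamma(2\eta+2j)^{-1/2}\int_0^\infty e^{-zt}t^{\eta+j-\frac12}\phi_j(t)\,dt,\qquad\|f_j\|=\|\phi_j\|_{L^2}.$$
Let $\Lambda=\oplus_j(\eta+j)I_{d_j}$, and define a block lower triangular matrix $S$ and a matrix $A(\eta,Y)$ by
\begin{equation}\label{AY}
S_{lj}=\frac{(-1)^{l-j}C_{lj}}{\Gamma(2\eta+2j)^{1/2}}\quad(l\ge j),\qquad A(\eta,Y)=S^{-1}\Lambda S .
\end{equation}
Differentiation under the integral gives $\Xi f(z)=\int_0^\infty e^{-zt}t^{\Lambda-1/2}S\phi(t)\,dt$. This is $S\hat\phi(z)$, where $\hat\phi$ is formed with $A(\eta,Y)$. Therefore
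\begin{equation}\label{ident}
M^{(\eta,Y)}\cong T_{A(\eta,Y)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
(a) An operator is semi-homogeneous if and only if its adjoint is. So (a) follows from Proposition \ref{model} and Lemmas \ref{subgroup}, \ref{inCD} and \ref{finite}.

(b) If $A$ is reducible, so is $T_A$. Let $A$ be irreducible. The algebra $\mathcal C=\{T_A,T_A^*\}'$ is finite dimensional by Lemma \ref{exist}, and $P$ acts on it by conjugation with the standard representation. A compact connected solvable Lie group is abelian, so the translations, which are commutators, act trivially. The dilations act by conjugation with $a^{iH}$ for some self-adjoint $H\in\mathcal C$. Hence $P$ fixes pointwise a maximal abelian $*$-subalgebra of $\mathcal C$. Its elements are constant matrices, and by \eqref{TA} they commute with $A$. So they are scalars, and $\mathcal C=\C I$.

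Now let $A,A_1$ be irreducible with real trace, and let $\omega T_A\cong\omega_1T_{A_1}$. If this operator is not homogeneous, then by Lemma \ref{subgroup} its symmetry group is the stabilizer of $\omega$ and also that of $\omega_1$. So $\omega=\omega_1$. In either case $T_A\cong T_{A_1}$. Theorem \ref{general} gives $A_1\cong A+i\tau$, and the traces force $\tau=0$. The converse is clear.

(c) This follows from (b), from \eqref{ident} and from the results of \cite{KM3} recalled above.

(d) By Lemma \ref{weak} we may take $\omega=\omega_1=1$. Similar matrices give similar operators, and an imaginary scalar can be added to each Jordan block separately. So the condition is sufficient. To prove that it is necessary, we may assume that
$$A=\oplus_\alpha(\alpha+N_\alpha),\qquad A_1=\oplus_\alpha(\alpha+N'_\alpha),$$
with distinct real numbers $\alpha$ and nilpotent $N_\alpha,N'_\alpha$. Some summands may be zero.

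The adjoint of a similarity maps eigenspaces to eigenspaces. Hence a similarity from $\cH_A$ to $\cH_{A_1}$ is multiplication by an invertible holomorphic matrix function $\Phi$, and
$$\Phi(z)K_A(z,z)\Phi(z)^*\le C\,K_{A_1}(z,z).$$
Put $x=\re z$. By \eqref{kernel}, $K_A(z,z)=x^{-A}K_A(1,1)x^{-A^*}$. So $x^{A_1}\Phi(z)x^{-A}$ is bounded on $\Pi$. For $\beta<\alpha$, the block $\Phi_{\beta\alpha}$ is then $O(x^{\alpha-\beta}|\log x|^{2n})$ as $x\to0$, uniformly in $\operatorname{Im}z$, so it vanishes. Thus $\Phi$ is block triangular. The same holds for $\Phi^{-1}$, so the diagonal blocks $\Psi=\Phi_{\alpha\alpha}$ are invertible.

Let $\delta$ be the nilpotent map $Z\mapsto N'_\alpha Z-ZN_\alpha$. We know that $e^{(\log x)\delta}\Psi(z)$ is bounded. Let $k$ be the largest integer with $\delta^k\Psi\not\equiv0$, and suppose that $k\ge1$. Applying $\delta^k$ and $\delta^{k-1}$, we see that
$$\delta^k\Psi\qquad\text{and}\qquad\delta^{k-1}\Psi+(\log x)\,\delta^k\Psi$$
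are bounded. A non-zero entry of $\delta^k\Psi$ has non-zero non-tangential limits almost everywhere. The same entry of $\delta^{k-1}\Psi$ then has the non-tangential limit $\infty$ almost everywhere. This contradicts the Luzin-Privalov uniqueness theorem, applied to its reciprocal. So $\delta\Psi=0$, and $N_\alpha$ is similar to $N'_\alpha$.

Finally, the matrices $A(\eta,Y)$ are diagonalizable, and they include the positive scalars. The last assertion follows from this, from \eqref{ident} and from the criterion just proved.
\end{proof}

\section{Examples}

For $n=1$ and $A=\alpha>0$, the kernel \eqref{kernel} is $\Gamma(2\alpha)(z+\bar w)^{-2\alpha}$. So $T_\alpha$ is multiplication by $z$ on the space with kernel $(1-z\bar w)^{-2\alpha}$, and in rank one semi-homogeneity implies homogeneity.

For $n=2$, the irreducible matrices with real trace are, up to unitary equivalence,
$$A=\begin{pmatrix}\alpha&0\\\gamma&\beta\end{pmatrix},\qquad\alpha,\beta\in\Pi,\quad\alpha+\beta\in\R,\quad\gamma>0 .$$
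The unordered pair $\{\alpha,\beta\}$ and the number $\gamma$ are complete unitary invariants of $T_A$. The operator is homogeneous exactly when $\beta-\alpha=\pm1$. By \eqref{AY}, the operator $M^{(\lambda,\boldsymbol\mu)}$ with $m=1$ has
$$\alpha=\lambda-\tfrac12,\qquad\beta=\lambda+\tfrac12,\qquad\gamma=\frac1{\mu_1}\Big(\frac{2\lambda}{2\lambda-1}\Big)^{1/2}.$$
For any $\alpha\ne\beta$, a constant change of frame brings the kernel to the form
$$\begin{pmatrix}k(\alpha+\bar\alpha)&r\,k(\alpha+\bar\beta)\\ r\,k(\beta+\bar\alpha)&k(\beta+\bar\beta)\end{pmatrix},\qquad k(s)=\frac{\Gamma(s)}{(z+\bar w)^{s}},\quad 0<r<1 .$$

For $\alpha=\beta$, the operator $T_A$ is not similar to any homogeneous operator. Yet every $g(T_A)$, $g\in G$, is similar to $T_A$ and unitarily equivalent to a rotation of it. Ghara \cite{Gh} gave earlier examples, of a different kind, of operators whose M\"obius images are mutually similar and uniformly bounded, but which are not similar to a homogeneous operator.

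We next compute the links between two matrices $A$ and $B$. The range conditions say that $X$ is an integral operator with a square integrable kernel of the form
$$X(t,s)=e^{-t-s}\,t^{\frac12-A}Z\,s^{\frac12-B^*}.$$
Condition \eqref{link} becomes $a^{\frac12-A}Za^{\frac12-B^*}=Z$, that is,
$$AZ+ZB^*=Z .$$
Conversely, this equation places the ranges of $Z$ and $Z^*$ in the spectral subspaces of $A$ and $B$ for the eigenvalues of real part less than $1$. The kernel is then automatically square integrable. In particular, non-zero links exist exactly when $\alpha+\bar\beta=1$ for some eigenvalue $\alpha$ of $A$ and some eigenvalue $\beta$ of $B$.

Finally, if $-A$ generates an exponentially stable $C_0$-semigroup on $V$, then the Laplace transform formula for the resolvent gives \eqref{adm}. So every such semigroup yields a semi-homogeneous operator $T_A$.

\end{document}
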